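\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\VV}{\mathcal V}
\newcommand{\GR}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Pseudodifferential operators in normal coordinates]
{Normal coordinates and pseudodifferential operators on manifolds
with a Lie structure at infinity}
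\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ammann, Lauter and Nistor associated a space
$\Psi^\infty_{1,0,\VV}(M_0)$ of pseudodifferential operators to a
manifold $M_0$ with a Lie structure at infinity $(M,\VV)$. They proved
that it is the image of the calculus of any $d$-connected Lie groupoid
integrating $\VV$, and deduced from the integrability theorem of Crainic
and Fernandes that it is an algebra. We give a short proof of both
statements, for symbols of type $(1,0)$ and for classical symbols. The
algebra property is obtained first, in geodesic normal coordinates, with
no groupoid and no integrability theorem. The statement on groupoids
follows from the same change of variables.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $M_0$ be the interior of a compact manifold with corners $M$, and
let $\VV=\Gamma(A)$ be a Lie algebra of vector fields on $M$ defining a
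Lie structure at infinity on $M_0$. Melrose \cite{Mel} asked for an
algebra of pseudodifferential operators that microlocalizes the
differential operators generated by $\VV$. Ammann, Lauter and Nistor
\cite{ALN} answered with an explicit space $\Psi^m_\VV(M_0)$. It is
spanned by the Kohn--Nirenberg quantizations $a_\chi(D)$ of the symbols
of order $m$ on $A^*$, and by the quantizations of order $-\infty$
composed with flows of vector fields in $\VV$. The symbols may be of
type $(1,0)$ or classical. The main result of that paper
\cite[Theorem 3.2 and Proposition 4.2]{ALN} is that
\begin{equation}\label{eq.I}
  \Psi^m_\VV(M_0)=\pi_M\big(\Psi^m(\GR)\big)
\end{equation}
for every $d$-connected Lie groupoid $\GR$ integrating $A$, where
$\pi_M$ is the vector representation, and that consequently
\begin{equation}\label{eq.II}
  \Psi^m_\VV(M_0)\,\Psi^{m'}_\VV(M_0)\subset\Psi^{m+m'}_\VV(M_0).
\end{equation}

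To pass from \eqref{eq.I} to \eqref{eq.II}, one needs the composition
theorem on groupoids \cite{NWX} and, above all, the existence of $\GR$.
The latter comes from the integrability theorems of Crainic and
Fernandes \cite{CF}, Debord \cite{Deb} or Nistor \cite{Nis}; see
\cite{Bui} for the adaptation of the first two to manifolds with corners.

Several later constructions are related to \eqref{eq.II}. The closest to
ours is the calculus of Androulidakis and Skandalis on a singular
foliation \cite{AS1,AS2}. It replaces $\GR$ by an atlas of
bi-submersions and realizes the operators as multipliers of a
convolution algebra; it is written for classical symbols on manifolds
without corners. Cabrera, M\u{a}rcu\c{t} and Salazar \cite{CMS} construct
a local Lie groupoid from a spray, and operators on a local groupoid can
be composed when their supports are small enough, see \cite{CLM}. Hintz
\cite{Hin} microlocalizes Lie algebras of vector fields by means of
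uniform charts. There the regularity of the coefficients is expressed by
uniform bounds, whereas in \eqref{eq.II} smoothness up to $\partial M$
has to be preserved.

In this paper we prove \eqref{eq.II} directly, and then \eqref{eq.I}.
The idea is the following. We write our operators as
\begin{equation*}
  Pu(x)=\la k_x,\,u\circ e\ra ,
\end{equation*}
where $k_x$ is a distribution on a manifold $U_x$ and $e:U_x\to M_0$ is
a local diffeomorphism, all depending smoothly on $x$ up to the
boundary. We call such a family a \emph{model}. The Jacobi equation
shows that normal coordinates form a model. In any model, $e$ is a local
isometry for the pulled-back metric, so it commutes with exponential
maps. This converts every model into normal coordinates, locally and up
to a flow. We use that one change of variables four times: to change the
cut-off function or the metric, to conjugate by a flow, to compose two
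operators with small support, and to prove \eqref{eq.I}. The only tools
are ordinary differential equations, the second variation formula, and
one Fourier estimate on $\RR^n$, whose proof is included.

Several ingredients are borrowed. The extension of the Levi-Civita
connection and of the geodesic flow to $A$ is from \cite{ALN0}, and
Jacobi fields on Lie algebroids are studied in \cite{Bou}. The
exponential map of the pulled-back metric is used in \cite{ALN} on the
fibers of $\GR$. Covering a support by translates under flows is an
argument of \cite{ALN,Nis}, in the spirit of Sussmann's orbit theorem
\cite{Sus}. Models are a one-sided variant of the minimal bi-submersions
of \cite{AS1,AS2}, and Lemma \ref{lem.E} plays the part of the morphisms
between them. What we add is that these arguments can be run on a ball
bundle in $A$ in place of $\GR$, and that they then suffice for
\eqref{eq.II}. We rely on no result of the papers cited so far, except
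that \eqref{eq.I} requires the description of $\Psi^m(\GR)$ by kernels,
which we recall.

Section \ref{sec.geom} contains the geometry. In Section \ref{sec.op} we
define the operators and show that all models lead to the same space.
The two theorems are proved in Section \ref{sec.prod}.

\section{Lie structures at infinity and their models}\label{sec.geom}

\subsection{Preliminaries}
Manifolds may have corners, and ``smooth'' means smooth up to the
boundary. We write $f_*$ for the differential of a map $f$, and also for
the push-forward of distributions. A \emph{submersion} $p:U\to Z$ is a
map that is locally a projection $W\times B\to W$, with $W\subset Z$
open and $B$ an open Euclidean ball. Such local identifications are
called \emph{product charts}. We put $U_z=p^{-1}(z)$. In order to cover
all Lie groupoids, we allow $U$ to be non-Hausdorff, but not $Z$ or the
fibers.

A \emph{Lie structure at infinity} on the interior $M_0$ of a compact
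$n$-dimensional manifold with corners $M$ is given by a vector bundle
$\pi:A\to M$ and a bundle map $\varrho:A\to TM$. One requires that
$\varrho$ be an isomorphism over $M_0$ and that
$\VV=\varrho(\Gamma(A))$ be a Lie algebra of vector fields tangent to
all faces. We identify $\VV$ with $\Gamma(A)$ and $A|_{M_0}$ with
$TM_0$. A metric $g$ on $A$ then restricts to a Riemannian metric on
$M_0$. We put $(A)_\eps=\{v\in A: |v|<\eps\}$.

\emph{From now on $(M,\VV)$ and $g$ are fixed and, as in \cite{ALN},
the injectivity radius $r_0\le\infty$ of $M_0$ is assumed to be
positive.} (This is in fact automatic, see \cite{ADG,Bui}.)

Each $X\in\VV$ has a global flow, which preserves $M_0$, because $M$ is
compact and $X$ is tangent to the faces. Let $\phi_X$ be its time-one
map. The finite products of these maps form a group $\cD$, since
$\phi_X^{-1}=\phi_{-X}$. We shall need the following classical fact.

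\begin{lemma}\label{lem.flow}
For $\phi\in\cD$, the differential $\phi_*:TM_0\to TM_0$ extends to a
vector bundle automorphism of $A$ covering $\phi$.
\end{lemma}

\begin{proof}
Let $X\in\VV$, let $X_1,\dots,X_N$ generate the $\CI(M)$-module $\VV$,
and write $[X,X_i]=\sum_j c_{ij}X_j$. The vector fields
$Y_i(t)=\phi_{tX}^*X_i$ satisfy
$\dot Y_i=\sum_j(c_{ij}\circ\phi_{tX})Y_j$. At each $x\in M$ this is a
linear differential equation, whose fundamental matrix $F(t,x)$ is
smooth. Hence $Y_i(t)=\sum_jF_{ij}(t,\cdot)X_j\in\VV$. It follows that
$\cD$ preserves the module $\VV=\Gamma(A)$, which is the assertion.
\end{proof}

\subsection{Models}
The next definition does not involve the metric.

\begin{definition}
A \emph{model} $(U,p,e)$ consists of a submersion $p:U\to M$ and a
smooth map $e:U\to M$ with $e(p^{-1}(M_0))\subset M_0$, such that
\begin{equation*}
  e_*=\varrho\circ\theta\quad\text{on }\ker p_*
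\end{equation*}
for some vector bundle isomorphism $\theta:\ker p_*\to e^*A$. A
\emph{center} of the model is a section $\sigma$ of $p$ with
$e\circ\sigma=\id_M$.
\end{definition}

By Lemma \ref{lem.flow}, if $(U,p,e)$ is a model, then so is
$(U,\phi'\circ p,\phi\circ e)$ for all $\phi,\phi'\in\cD$.

\subsection{The exponential map}
Our basic example will be called the \emph{normal model}.

\begin{proposition}\label{prop.normal}
The manifold $M_0$ is complete, and its exponential map extends to a
smooth map $\exp:A\to M$. The triple $((A)_{r_0},\pi,\exp)$ is a model,
with the zero section as a center.
\end{proposition}

\begin{proof}
Let $\nabla$ be the Levi-Civita connection of $M_0$. For $X,Y,Z\in\VV$,
Koszul's formula writes $2g(\nabla_XY,Z)$ as a sum of terms of the types
$\pm Xg(Y,Z)$ and $\pm g([X,Y],Z)$, and these are smooth on $M$. Hence
$\nabla_XY\in\VV$. So the curvature $R$ extends to a smooth tensor on
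$A$, and the Christoffel symbols of a local frame $(X_i)$ of $A$ are
smooth. The equations of geodesics and of parallel transport,
\begin{equation*}
  \dot x=\sum v^iX_i(x),\qquad
  \dot v^k=-\sum\Gamma^k_{ij}(x)v^iv^j,\qquad
  \dot w^k=-\sum\Gamma^k_{ij}(x)v^iw^j,
\end{equation*}
therefore define a smooth vector field on $A\oplus A$, tangent to the
faces. It preserves $|v|$ and $|w|$, so it is complete, and its flow
preserves the interior. Thus the geodesic $\gamma_v(t)=\exp(tv)$ and the
parallel transport $\Pi_v(t):A_{\pi(v)}\to A_{\gamma_v(t)}$, a linear
isometry, are defined and smooth for all $(t,v)\in\RR\times A$.

Define endomorphisms $K_v(t)$ and $J_v(t)$ of $A_{\pi(v)}$ by
\begin{gather*}
  K_vw=\Pi_v^{-1}R(\Pi_vw,\Pi_vv)\Pi_vv,\\
  \ddot J_v+K_vJ_v=0,\qquad J_v(0)=0,\qquad \dot J_v(0)=\id .
\end{gather*}
Both are smooth in $(t,v)$, and $K_v$ is symmetric. Put
$\theta_v=\Pi_v(1)J_v(1)$. For $x\in M_0$, the Jacobi equation
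\cite[Part III]{Mil} says that the differential of $\exp|_{A_x}$ at $v$
is $\varrho\circ\theta_v$. By continuity this holds for all $x\in M$.

It remains to see that $J_v(1)$ is invertible for $|v|<r_0$, also over
$\partial M$. Choose $T>1$ with $T|v|<r_0$, and consider the index form
\begin{equation*}
  I_v(f,h)=\int_0^T\big(g(\dot f,\dot h)-g(K_vf,h)\big)\,dt
\end{equation*}
on continuous, piecewise smooth maps $[0,T]\to A_{\pi(v)}$ vanishing at
both ends. If $\pi(v)\in M_0$, then $\gamma_v|_{[0,T]}$ is minimizing,
so $I_v\ge0$ by the second variation formula. By continuity, $I_v\ge 0$
over $\partial M$ too. Suppose $J_v(1)w=0$, and let $f=J_vw$ on $[0,1]$
and $f=0$ on $[1,T]$. Integration by parts gives
$I_v(f,h)=g(\dot J_v(1)w,h(1))$. In particular $I_v(f,f)=0$, so
$I_v(f,h)=0$ for all $h$ by the Cauchy--Schwarz inequality. Hence
$\dot J_v(1)w=0$ as well. The solution $J_vw$ thus vanishes identically,
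and $w=\dot J_v(0)w=0$.
\end{proof}

Now let $(U,p,e)$ be any model, and give its fibers the metric
$\theta^*g$. For $z\in U$ and small $w\in A_{e(z)}$, let $E_z(w)$ be the
point reached at time one by the geodesic of the fiber $U_{p(z)}$ that
starts at $z$ with velocity $\theta^{-1}w$.

\begin{lemma}\label{lem.E}
Each point of $U$ has a neighborhood $N$ such that, for $\delta>0$ small
enough and all $z\in N$, the map $E_z$ is a diffeomorphism from the
$\delta$-ball of $A_{e(z)}$ onto a neighborhood of $z=E_z(0)$ in
$U_{p(z)}$. It depends smoothly on $z$, and
\begin{equation}\label{eq.E}
  e(E_z(w))=\exp w .
\end{equation}
\end{lemma}

\begin{proof}
In a product chart, $\theta^*g$ is a smooth family of metrics on a ball.
So $E_z(w)$ is smooth in $(z,w)$, its differential in $w$ at $0$ is
$\theta_z^{-1}$, and the inverse function theorem with parameters
applies. For $x\in M_0$, the map $e:U_x\to M_0$ is a local isometry and
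hence takes geodesics to geodesics. This gives \eqref{eq.E} over $M_0$,
and everywhere by continuity.
\end{proof}

\section{Conormal kernels and quantization}\label{sec.op}

\emph{In the rest of the paper $S^m$ stands either for $S^m_{1,0}$
throughout or for $S^m_{cl}$ throughout, and $m=-\infty$ is allowed.}
Symbol estimates are locally uniform in the base variables, up to the
boundary. Classical symbols may have complex order, in which case real
parts are understood in the estimates.

\subsection{Conormal kernels}
Let $Z$ be a manifold of parameters. A \emph{kernel of order $m$} on
$Z\times\RR^n$ is a family $k=(k_z)_{z\in Z}$ of distributions on
$\RR^n$, supported in a compact subset of $Z\times\RR^n$, whose
\emph{symbol} $\la k_z,e^{iv\cdot\xi}\ra$ belongs to $S^m$. Our
distributions act on functions, so the kernels of order $-\infty$ are
the smooth, compactly supported families of densities. By Fourier
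inversion, after inserting a cut-off function, every kernel of order $m$
has the form
\begin{equation}\label{eq.amp}
  k_z(v)=(2\pi)^{-n}\int e^{-iv\cdot\eta}a(z,v,\eta)\,d\eta ,
\end{equation}
where $a\in S^m$ vanishes for $(z,v)$ outside a compact set. Integration
by parts in $\eta$ shows that $k$ is smooth where $v\ne0$.

The next lemma is standard, see \cite[\S\S18.1--18.2]{Hor}. We give the
proof because our parameters range over a manifold with corners.

\begin{lemma}\label{lem.Rn}
{\rm (a)} Let $k$ have the form \eqref{eq.amp} and let
$b(z,v,\xi)\in S^{m'}$. Then
\begin{equation*}
  c(z,\xi):=\la k_z,\,e^{iv\cdot\xi}b(z,v,\xi)\ra\in S^{m+m'}.
\end{equation*}
In particular, taking $b=1$, the family $k$ is a kernel of order $m$.

{\rm (b)} Kernels of order $m$ are stable under multiplication by smooth
functions. They are also stable under push-forward by diffeomorphisms
$(z,v)\mapsto(z,h_z(v))$, defined near the support, such that $h_z(v)=0$
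if and only if $v=0$.
\end{lemma}

\begin{proof}
(a) We have
\begin{equation*}
  c(z,\xi)=(2\pi)^{-n}\int\Big(\int e^{-iv\cdot\eta}
  a(z,v,\xi+\eta)\,b(z,v,\xi)\,dv\Big)d\eta .
\end{equation*}
Integrate by parts in $v$ and use Peetre's inequality
$\la\xi+t\eta\ra^s\le 2^{|s|}\la\xi\ra^s\la\eta\ra^{|s|}$, where
$0\le t\le1$ and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. This shows that the
derivative $\partial_z^\alpha\partial_\xi^\beta$ of the inner integral
is $O(\la\eta\ra^{-L}\la\xi\ra^{m+m'-|\beta|})$ for every $L$. Hence
$c\in S^{m+m'}_{1,0}$. Now expand $a(z,v,\xi+\eta)$ in $\eta$ by
Taylor's formula. The same estimate, applied to the integral remainder,
gives
\begin{equation*}
  c-\sum_{|\gamma|<N}\frac1{\gamma!}(-i\partial_v)^\gamma
  \big(b\,\partial_\xi^\gamma a\big)\Big|_{v=0}\in S^{m+m'-N}_{1,0}.
\end{equation*}
So $c$ is classical if $a$ and $b$ are.

(b) A smooth factor can be absorbed in $a$. Diffeomorphisms preserve
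smooth densities, so by a partition of unity we may assume that $a$ is
supported near a point $(z_0,0)$. There $h_z^{-1}(v)=H(z,v)v$ for a
smooth invertible matrix $H$. The substitution
$\eta\mapsto{}^tH^{-1}\eta$ (Kuranishi's trick) puts $(h_z)_*k_z$ in the
form \eqref{eq.amp}, with amplitude
\begin{equation*}
  a\big(z,h_z^{-1}(v),{}^tH^{-1}\eta\big)\,
  |\det\partial_vh_z^{-1}|\,|\det H|^{-1}\in S^m. \qedhere
\end{equation*}
\end{proof}

By a partition of unity on $Z$, the lemma also holds on vector bundles
over $Z$.

Let $p:U\to M$ be a submersion with a section $\sigma$. We denote by
$I^m_c(U,\sigma)$ the space of families $(k_x)_{x\in M}$ of
distributions on the fibers that is spanned by
\begin{itemize}
\item the kernels of order $m$ compactly supported in a product chart in
which $\sigma$ is the zero section, and
\item the smooth families of densities compactly supported in any
product chart.
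\end{itemize}
If $U$ is Hausdorff, these are the compactly supported distributions
conormal to $\sigma(M)$, with the order counted as in \cite{ALN}. If it
is not, this is the customary convention, which goes back to Connes
\cite{Con}. For $U=(A)_\eps$ and the zero section we write
$I^m_c((A)_\eps)$. By Lemma \ref{lem.Rn}, this space consists of the
families compactly supported in $(A)_\eps$ whose symbol is in
$S^m(A^*)$.

\subsection{The operators of a model}
Let $(U,p,e)$ be a model with center $\sigma$. Each
$k\in I^m_c(U,\sigma)$ defines an operator on $\CI(M_0)$,
\begin{equation*}
  \Op_U(k)u(x)=\la k_x,\,u\circ e\ra,\qquad x\in M_0 .
\end{equation*}
For the normal model we omit the subscript. For $0<\eps\le r_0$ let
\begin{equation*}
  \cP^m_\eps=\Op\big(I^m_c((A)_\eps)\big),\qquad
  \cL^m_\eps=\cP^m_\eps+\operatorname{span}
  \{Q\phi^*: Q\in\cP^{-\infty}_\eps,\ \phi\in\cD\},
\end{equation*}
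where $\phi^*u=u\circ\phi$. These operators preserve $\CI_c(M_0)$,
because $M_0$ is complete. The following proposition is the main step.

\begin{proposition}\label{prop.main}
Let $(U,p,e)$ be a model with center $\sigma$ and connected fibers.

{\rm (a)} $\Op_U(I^m_c(U,\sigma))\subset\cL^m_\eps$ for every
$0<\eps\le r_0$.

{\rm (b)} If $\eps$ is small enough, then
$\cP^m_\eps\subset\Op_U(I^m_c(U,\sigma))$ for all $m$.
\end{proposition}

\begin{proof}
Call $z\in U$ \emph{accessible} if it lies on a local section $s:W\to U$
of $p$ such that $e\circ s=\phi|_W$ for some $\phi\in\cD$. We first show
that all points are accessible.

For $X\in\VV$, the vector field $\tilde X=\theta^{-1}(X\circ e)$ is
tangent to the fibers and $e$-related to $X$. Its time-one map
$\tilde\phi_X$, computed in a product chart, therefore satisfies
\begin{equation}\label{eq.lift}
  p\circ\tilde\phi_X=p,\qquad e\circ\tilde\phi_X=\phi_X\circ e
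\end{equation}
on its open domain. Composing local sections with $\tilde\phi_{\pm X}$,
we see that $\tilde\phi_X(z)$ is accessible if and only if $z$ is. Let
$X_1,\dots,X_n\in\VV$ form a basis of $A_{e(z)}$. By the inverse
function theorem, the points $\tilde\phi_{t_1X_1+\dots+t_nX_n}(z)$ with
$t$ small fill a neighborhood of $z$ in its fiber. So the accessible
points form an open and closed subset of each fiber $U_x$. This subset
contains $\sigma(x)$, hence it is all of $U_x$.

Now let $z\in U$, with $s$ and $\phi$ as above. Apply Lemma \ref{lem.E}
to the model $(U,p,\phi^{-1}\circ e)$, and put $\alpha(v)=E_{s(x)}(v)$
for $v\in A_x$. If $W$ and $\delta\le\eps$ are small enough, $\alpha$ is
a fiber-preserving diffeomorphism from $(A)_\delta|_W$ onto a
neighborhood $\Omega_z$ of $z$, which can be made as small as we wish.
It takes the zero section to $s$, and $e\circ\alpha=\phi\circ\exp$ by
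\eqref{eq.E}. Therefore
\begin{equation}\label{eq.change}
  \Op_U(\alpha_*l)=\Op(l)\,\phi^*
\end{equation}
for every kernel $l$ compactly supported in $(A)_\delta|_W$. When
$z\in\sigma(M)$, we always take $s=\sigma$ and $\phi=\id$.

To prove (a), let $k$ be one of the generators of $I^m_c(U,\sigma)$.
Cover its support by finitely many sets $\Omega_z$ inside its product
chart, chosen so that $k$ is smooth on $\Omega_z$ when
$z\notin\sigma(M)$. A partition of unity splits $k$ into terms
$\alpha_*l$. In each term either $l$ is smooth, or else $s=\sigma$,
$\phi=\id$, and $l\in I^m_c((A)_\eps)$ by Lemma \ref{lem.Rn}(b). In both
cases the operator \eqref{eq.change} belongs to $\cL^m_\eps$.

To prove (b), cover $M$ by finitely many of the sets $W$ obtained from
points of $\sigma(M)$, and let $\eps$ be at most the least of the
corresponding numbers $\delta$. Split $l\in I^m_c((A)_\eps)$ by a
partition of unity on $M$, and use \eqref{eq.change} with $\phi=\id$.
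\end{proof}

\subsection{Kohn--Nirenberg quantization}
Let $\chi\in\CI_c((A)_{r_0})$ be equal to $1$ near the zero section, and
let $\tau(x,y)=-\exp_x^{-1}(y)\in A_x$. For $a\in S^m(A^*)$, one sets
\begin{equation*}
  a_\chi(D)u(x)=(2\pi)^{-n}\int_{M_0}\int_{A_x^*}
  e^{i\tau(x,y)\cdot\eta}\chi(\tau(x,y))\,a(x,\eta)\,u(y)\,d\eta\,dy .
\end{equation*}

\begin{definition}[{\cite[Definition 2.5]{ALN}}]
The space $\Psi^m_\VV=\Psi^m_\VV(M_0)$ is spanned by the operators
$a_\chi(D)$ with $a\in S^m(A^*)$ and the operators $b_\chi(D)\phi^*$
with $b\in S^{-\infty}(A^*)$ and $\phi\in\cD$. According to the symbol
class, it is denoted $\Psi^m_{1,0,\VV}(M_0)$ or $\Psi^m_{cl,\VV}(M_0)$.
\end{definition}

Since $\cD$ is a group, we have
\begin{equation}\label{eq.right}
  \Psi^{-\infty}_\VV\phi^*=\Psi^{-\infty}_\VV\subset\Psi^m_\VV,
  \qquad\phi\in\cD .
\end{equation}

\begin{corollary}\label{cor.inv}
{\rm (a)} $\Psi^m_\VV=\cL^m_\eps$ for every $0<\eps\le r_0$.

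{\rm (b)} $\phi^*\Psi^m_\VV=\Psi^m_\VV\phi^*$ for every $\phi\in\cD$.

{\rm (c)} $\Psi^m_\VV$ depends neither on $\chi$ nor on $g$.
\end{corollary}

\begin{proof}
(a) Proposition \ref{prop.main}(a), applied to the normal model in
orders $m$ and $-\infty$, gives $\cL^m_{r_0}\subset\cL^m_\eps$. So all
the spaces $\cL^m_\eps$ coincide. Substitute $y=\exp v$ in the formula
for $a_\chi(D)$. Then $dy=j(v)\,dv$, where $j=|\det\theta|$ is smooth
and positive on $(A)_{r_0}$ by Proposition \ref{prop.normal}. We obtain
\begin{equation*}
  a_\chi(D)=\Op\big(\chi(-v)j(v)\check a(v)\big),\qquad
  \check a(v):=(2\pi)^{-n}\int_{A_x^*}e^{-iv\cdot\eta}a(x,\eta)\,d\eta .
\end{equation*}
Thus $a_\chi(D)\in\cP^m_{r_0}$, by Lemma \ref{lem.Rn}(a). Conversely,
let $\eps$ be so small that $\chi=1$ on $(A)_\eps$. If
$k\in I^m_c((A)_\eps)$ and $a$ is the symbol of $k/j$, then
$\Op(k)=a_\chi(D)$. Hence
$\cL^m_\eps\subset\Psi^m_\VV\subset\cL^m_{r_0}$.

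(b) For $k\in I^m_c((A)_{r_0})$ we have
\begin{equation*}
  \phi^*\Op(k)(\phi^*)^{-1}u(x)
  =\la k_{\phi(x)},\,u\circ\phi^{-1}\circ\exp\ra .
\end{equation*}
This is an operator of order $m$ of the model
$((A)_{r_0},\phi^{-1}\circ\pi,\phi^{-1}\circ\exp)$, with center
$x\mapsto0_{\phi(x)}$. By Proposition \ref{prop.main}(a) it belongs to
$\Psi^m_\VV$. The case $m=-\infty$ and \eqref{eq.right} take care of the
remaining generators of $\cL^m_{r_0}$. So conjugation by $\phi^*$ maps
$\Psi^m_\VV$ into itself, and so does conjugation by its inverse.

(c) The space $\cL^m_\eps$ does not involve $\chi$. Let $g'$ be a second
metric satisfying our standing assumption. By Proposition
\ref{prop.main}(a), applied to the normal model of $g'$, and by
\eqref{eq.right}, the space defined with $g'$ is contained in the one
defined with $g$. The situation is symmetric.
\end{proof}

\section{The product and the vector representation}\label{sec.prod}

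\subsection{The product}
We begin with two operators of small support, which we compose in normal
coordinates centered at the point where the product is evaluated.

\begin{lemma}\label{lem.small}
There is $0<\delta<r_0$ such that
$\cP^m_\delta\,\cP^{m'}_\delta\subset\cP^{m+m'}_{r_0}$ for all $m,m'$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem.E} to the normal model. Since the zero section is
compact, there is $\delta>0$ such that, for all $v\in(A)_\delta$, the
map $E_v$ embeds the $\delta$-ball of $A_{\exp v}$ in the $r_0$-ball of
$A_{\pi(v)}$. We have $E_v(0)=v$ and $\exp\circ E_v=\exp$.

Given $k\in I^m_c((A)_\delta)$ and $l\in I^{m'}_c((A)_\delta)$, define a
distribution $q_x$ on $A_x$, for every $x\in M$, by
\begin{equation*}
  \la q_x,f\ra=\big\la k_x,\ v\mapsto\la l_{\exp v},\,f\circ E_v\ra\big\ra .
\end{equation*}
If $x\in M_0$ and $f=u\circ\exp$, the inner pairing equals
$(\Op(l)u)(\exp v)$. Hence $\Op(k)\Op(l)=\Op(q)$, and it remains to show
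that $q\in I^{m+m'}_c((A)_{r_0})$.

The family $q$ is supported in the compact set
\begin{equation*}
  \{E_v(w): v\in\supp k,\ w\in\supp l,\ \pi(w)=\exp v\}\subset(A)_{r_0}.
\end{equation*}
Choose $\beta\in\CI_c((A)_\delta)$ equal to $1$ near $\supp k$. The
symbol of $q$ is
\begin{equation*}
  \la k_x,\,e^{iv\cdot\xi}b(x,v,\xi)\ra,\qquad
  b(x,v,\xi):=\beta(v)\,
  \big\la l_{\exp v},\ w\mapsto e^{i(E_v(w)-v)\cdot\xi}\big\ra .
\end{equation*}
The family $\beta(v)l_{\exp v}$ is a kernel of order $m'$ with parameter
$v\in(A)_\delta$. The function $b$ is the symbol of its push-forward by
the maps $w\mapsto E_v(w)-v$, which fix the origin. So $b\in S^{m'}$ by
Lemma \ref{lem.Rn}(b), and the symbol of $q$ is in $S^{m+m'}(A^*)$ by
Lemma \ref{lem.Rn}(a).
\end{proof}

\begin{theorem}\label{thm.alg}
For all $m$ and $m'$,
\begin{align*}
  \Psi^m_{1,0,\VV}(M_0)\,\Psi^{m'}_{1,0,\VV}(M_0)
  &\subset\Psi^{m+m'}_{1,0,\VV}(M_0),\\
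  \Psi^m_{cl,\VV}(M_0)\,\Psi^{m'}_{cl,\VV}(M_0)
  &\subset\Psi^{m+m'}_{cl,\VV}(M_0).
\end{align*}
\end{theorem}

\begin{proof}
Take $\delta$ as in Lemma \ref{lem.small}. By Corollary
\ref{cor.inv}(a), $\Psi^m_\VV=\cL^m_\delta$ and
$\Psi^{m'}_\VV=\cL^{m'}_\delta$. Lemma \ref{lem.small} and
\eqref{eq.right} then give
\begin{equation*}
  \cP^m_\delta\,\Psi^{m'}_\VV\subset\Psi^{m+m'}_\VV .
\end{equation*}
The other generators of $\cL^m_\delta$ are the operators $Q\phi^*$ with
$Q\in\cP^{-\infty}_\delta$ and $\phi\in\cD$. For these, Corollary
\ref{cor.inv}(b) and the inclusion just proved, with $m=-\infty$, give
\begin{equation*}
  Q\phi^*\Psi^{m'}_\VV=Q\Psi^{m'}_\VV\phi^*
  \subset\Psi^{-\infty}_\VV\phi^*\subset\Psi^{m+m'}_\VV. \qedhere
\end{equation*}
\end{proof}

\subsection{Groupoids}
Let $\GR$ be a Lie groupoid with units $M$, whose domain and range maps
$d$ and $r$ are submersions, and put $\GR_x=d^{-1}(x)$. Its Lie
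algebroid is $A(\GR)=\ker d_*|_M$, with anchor $r_*$. We say that $\GR$
\emph{integrates} $A$ if $A(\GR)$ is identified with $A$ in such a way
that $r_*=\varrho$. It is \emph{$d$-connected} if all the $\GR_x$ are
connected.

If $\GR$ integrates $A$, then $(\GR,d,r)$ is a model, with the units as
a center. Indeed, $d^{-1}(M_0)$ and $r^{-1}(M_0)$ both equal the
interior of $\GR$. Right translation by $z^{-1}$ preserves $r$, so its
differential $\theta_z:T_z\GR_{d(z)}\to A_{r(z)}$ satisfies
$\varrho\circ\theta=r_*$.

The space $\Psi^m(\GR)$ of \cite{NWX} consists of the smooth, right
invariant families $P=(P_x)$ of pseudodifferential operators of order
$m$ on the fibers $\GR_x$ that have a compactly supported convolution
kernel. If we put $\la k_x,f\ra=(P_xf)(x)$, right invariance reads
\begin{equation*}
  (Pf)(z)=\la k_{r(z)},\ z'\mapsto f(z'z)\ra ,
\end{equation*}
and $k$ is the convolution kernel composed with the inversion of $\GR$.
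The map $P\mapsto k$ is a bijection of $\Psi^m(\GR)$ onto
$I^m_c(\GR,M)$ \cite{NWX}. This is a restatement of the definition. To
say that $P$ is a smooth family of order $m$ is to say that the
functionals $f\mapsto Pf(z)$ form, locally in the parameter $z$, a
kernel of order $m$ centered at $z$. This property passes to $k$ when
$z$ is restricted to the units, and it passes back to $P$ by Lemma
\ref{lem.Rn}(b), applied to right translations.

The \emph{vector representation} $\pi_M$ is defined by
$(\pi_M(P)u)\circ r=P(u\circ r)$ for $u\in\CI_c(M_0)$. Evaluating this
identity at the units, we find
\begin{equation}\label{eq.piM}
  \pi_M(P)=\Op_\GR(k).
\end{equation}

\begin{theorem}\label{thm.gr}
Let $\GR$ be a $d$-connected Lie groupoid integrating $A$. Then, for all
$m$,
\begin{equation*}
  \Psi^m_{1,0,\VV}(M_0)=\pi_M\big(\Psi^m_{1,0}(\GR)\big)
  \quad\text{and}\quad
  \Psi^m_{cl,\VV}(M_0)=\pi_M\big(\Psi^m_{cl}(\GR)\big).
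\end{equation*}
\end{theorem}

\begin{proof}
By \eqref{eq.piM}, Proposition \ref{prop.main} and Corollary
\ref{cor.inv}(a), we have
\begin{equation*}
  \cP^m_\eps\subset\pi_M(\Psi^m(\GR))\subset\cL^m_\eps=\Psi^m_\VV
\end{equation*}
for $\eps$ small and all $m$. It therefore suffices to show that
$\pi_M(\Psi^{-\infty}(\GR))$ is stable under right multiplication by
$\phi_X^*$, for $X\in\VV$.

The lift $\tilde X=\theta^{-1}(X\circ r)$ is right invariant. Since $M$
is compact, its integral curves $c_x(t)$ starting at the units exist on
a common interval $|t|<t_0$. On that interval $z\mapsto c_{r(z)}(t)z$ is
its flow on all of $\GR$. So $\tilde X$ is complete, and $\tilde\phi_X$
is a diffeomorphism of $\GR$ satisfying \eqref{eq.lift}. It preserves
$I^{-\infty}_c(\GR,M)$, and
\begin{equation*}
  \Op_\GR(k)\,\phi_X^*=\Op_\GR\big((\tilde\phi_X)_*k\big),
  \qquad k\in I^{-\infty}_c(\GR,M). \qedhere
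\end{equation*}
\end{proof}

Two remarks compare this argument with the original one.

\begin{remark}
In \cite[Remark 3.5]{ALN} the suspicion is raised that any proof of
Theorem \ref{thm.alg} amounts to integrating $A$. One trace of
integration does remain above: the map $(v,w)\mapsto E_v(w)$ of Lemma
\ref{lem.small} plays the role of a groupoid product near the units.
However, we use no groupoid axiom for it, and we never glue its
translates under $\cD$ into a manifold. That gluing is the difficult
part of integrability. It can be avoided because $\Psi^m_\VV$ is defined
as a linear span, so we never have to decide when two kernels define the
same operator.
\end{remark}

\begin{remark}
In the proof of Theorem \ref{thm.gr}, Equation \eqref{eq.piM} replaces
the descent of Schwartz kernels along the coverings $\GR_x\to M_0$ that
is carried out in \cite{ALN}. The index form in Proposition
\ref{prop.normal} serves only to admit every cut-off function supported
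in $(A)_{r_0}$. For $\chi$ of small support it can be omitted, since
$J_0(1)=\id$ and $M$ is compact.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALN0} B.~Ammann, R.~Lauter, and V.~Nistor, \emph{On the
geometry of Riemannian manifolds with a Lie structure at infinity},
Int. J. Math. Math. Sci. (2004), no.~1-4, 161--193.

\bibitem{ALN} B.~Ammann, R.~Lauter, and V.~Nistor,
\emph{Pseudodifferential operators on manifolds with a Lie structure at
infinity}, Ann. of Math. (2) \textbf{165} (2007), 717--747;
arXiv:math/0304044.

\bibitem{AS1} I.~Androulidakis and G.~Skandalis, \emph{The holonomy
groupoid of a singular foliation}, J. Reine Angew. Math. \textbf{626}
(2009), 1--37.

\bibitem{AS2} I.~Androulidakis and G.~Skandalis,
\emph{Pseudodifferential calculus on a singular foliation},
J. Noncommut. Geom. \textbf{5} (2011), 125--152.

\bibitem{ADG} P.~Antonini, G.~De~Philippis, and N.~Gigli, \emph{The
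injectivity radius of Lie manifolds}, arXiv:1707.07595.

\bibitem{Bou} M.~Boucetta, \emph{Riemannian geometry of Lie algebroids},
arXiv:0806.3522.

\bibitem{Bui} Q.-T.~Bui, \emph{Injectivity radius of manifolds with a
Lie structure at infinity}, arXiv:2010.02764.

\bibitem{CMS} A.~Cabrera, I.~M\u{a}rcu\c{t}, and M.~A.~Salazar, \emph{On
local integration of Lie brackets}, arXiv:1703.04411.

\bibitem{Con} A.~Connes, \emph{A survey of foliations and operator
algebras}, Proc. Sympos. Pure Math., vol.~38, Part 1, Amer. Math. Soc.,
1982, pp.~521--628.

\bibitem{CF} M.~Crainic and R.~L.~Fernandes, \emph{Integrability of Lie
brackets}, Ann. of Math. (2) \textbf{157} (2003), 575--620.

\bibitem{CLM} C.~Cren, J.-M.~Lescure, and O.~Mohsen, \emph{Symplectic
algebroids, groupoid Toeplitz operators and deformation quantization},
arXiv:2604.10370.

\bibitem{Deb} C.~Debord, \emph{Holonomy groupoids of singular
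foliations}, J. Differential Geom. \textbf{58} (2001), 467--500.

\bibitem{Hin} P.~Hintz, \emph{Pseudodifferential operators on manifolds
with scaled bounded geometry}, arXiv:2408.06651.

\bibitem{Hor} L.~H\"ormander, \emph{The analysis of linear partial
differential operators III}, Grundlehren Math. Wiss., vol.~274,
Springer, 1985.

\bibitem{Mel} R.~B.~Melrose, \emph{Pseudodifferential operators, corners
and singular limits}, Proceedings of the International Congress of
Mathematicians (Kyoto, 1990), Springer, pp.~217--234.

\bibitem{Mil} J.~Milnor, \emph{Morse theory}, Ann. of Math. Studies,
vol.~51, Princeton Univ. Press, 1963.

\bibitem{Nis} V.~Nistor, \emph{Groupoids and the integration of Lie
algebroids}, J. Math. Soc. Japan \textbf{52} (2000), 847--868.

\bibitem{NWX} V.~Nistor, A.~Weinstein, and P.~Xu,
\emph{Pseudodifferential operators on differential groupoids},
Pacific J. Math. \textbf{189} (1999), 117--152.

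\bibitem{Sus} H.~J.~Sussmann, \emph{Orbits of families of vector fields
and integrability of distributions}, Trans. Amer. Math. Soc.
\textbf{180} (1973), 171--188.

\end{thebibliography}

\end{document}
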